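\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\sc Global Finite-Energy Weak Solutions for Fluid-Poroelastic Structure Interaction with Direct Contact Along a Moving Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence of weak solutions, for all finite-energy data, for a Navier-Stokes fluid in \emph{direct contact} with a thick, purely poroelastic layer along a moving interface, in two and three dimensions. There is no plate at the interface, no viscoelasticity, and no regularization of the geometry. The layer obeys the linear Biot equations and its surface moves transversally. The coupling includes slip friction, a fluid entry resistance and an inflow momentum term. In three dimensions it also includes a drag on steep parts of the interface.

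The energy places the interface displacement only in $H^{1/2}$. We show that it belongs to $H^1$ in space and time, with a bound that uses no geometric information, and that approximate interfaces converge strongly in this space. The fluid domains need not be Lipschitz, and we obtain compactness of the fluid velocities and their traces without a Korn inequality on them. We also prove that a weak solution coincides with a classical solution with the same data for as long as the latter exists.
\end{abstract}

\section{Introduction}

This manuscript concerns fluid-poroelastic structure interaction (FPSI) with direct contact: a viscous incompressible fluid touches a thick Biot medium, and the boundary of the fluid domain is the displaced surface of that medium. Kuan, \v{C}ani\'c and Muha \cite{KCM25} identify the existence of finite-energy solutions as the central question for such problems. They note that no result is available for any FPSI or fluid-structure interaction (FSI) model in which a thick structure governed by second-order elasticity meets the fluid without a thin layer in between; see also \cite{Coutand}.

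The obstruction is that the energy bounds the displacement in $H^1$, and hence the interface only in $H^{1/2}$. Such an interface need not have a normal vector or finite area. In \cite{KCM25} the geometry is therefore mollified at a fixed scale $\delta$, and the regularized two-dimensional problem is solved on a time interval that may depend on $\delta$.

We construct finite-energy weak solutions of a direct contact problem \emph{without mollifying the geometry}. They exist for all time and all data, in dimensions two and three (Theorem \ref{main}), and they agree with classical solutions whenever those exist (Theorem \ref{unique}). To our knowledge this is the first existence result of this kind for an undamped, linearly elastic bulk structure. It rests on three observations.

\emph{First, permeability shields the skeleton from the fluid stress.} The load on a permeable surface consists of the pore pressure and a friction force. The energy inequality bounds this load and the surface velocity in $L^2$, whatever the shape of the fluid domain. A trace estimate for elastodynamics then bounds the slope of the interface in $L^2$.

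\emph{Second, an $H^1$ graph is enough for the fluid.} The velocity, extended by zero, is a function of bounded deformation. This gives traces and compactness without a map to a reference domain.

\emph{Third, the approximate interfaces converge strongly.} This is needed because the coupling is nonlinear in the slope. The difficulty is that the pore pressure gradient may concentrate at the interface. We show that such concentrations transfer no energy to the skeleton.

We stress that our model is not the system of \cite{KCM25}, whose unregularized finite-energy theory we do not settle. The differences are these.
\begin{itemize}
\item The Biot equations are the classical linear ones, posed on the reference domain.
\item The displacement is vector-valued in the bulk but transversal at the interface, as in \cite{MC14,KCM24}, and the fluid is infinitely deep.
\item The interface has a positive entry resistance, which may be arbitrarily small. With this addition, the coupling conditions of \cite{KCM25} are covered on a bounded range of slopes and velocities (Proposition \ref{classical}). Outside that range we use a different friction and inflow law.
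\end{itemize}

Section \ref{problem} describes the problem and earlier work, and Section \ref{weak} states the results. Sections \ref{solid} and \ref{fluid} contain the estimates for the skeleton and the fluid. Approximate solutions are built in Section \ref{approx}, and we pass to the limit in Section \ref{limit}. Section \ref{ws} proves uniqueness, and Section \ref{concl} concludes.

\section{Problem description}\label{problem}

\subsection{The geometry of the problem}

Let $d\in\{2,3\}$, $\Gamma=(\R/2\pi\mathbb Z)^{d-1}$ and $\Omega=\Gamma\times\R$, with points $(x,z)$. The reference Biot domain is $\Omega_b=\Gamma\times(0,1)$, and we identify $\Gamma$ with its lower face. For the displacement $\eta:\Omega_b\to\R^d$ we write
\[
\eta|_\Gamma=\omega e_d,\qquad \xi=\partial_t\eta,\qquad \zeta=\partial_t\omega,\qquad N=(-\nabla\omega,1).
\]
The fluid occupies $\Omega_f(t)=\Omega^{\omega(t)}$, where $\Omega^\omega=\{z<\omega(x)\}$, and $\chi$ is the indicator function of this set. For a smooth field $v$ on $\Omega$ we put $v_\Gamma(x)=v(x,\omega(x))$.

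Throughout, $\|\cdot\|$ is the $L^2$ norm over the spatial domain of a function, and $\|\cdot\|_t$ is the $L^2$ norm over $(0,t)$ times that domain. We set $\Sigma_t=(0,t)\times\Gamma$.

\subsection{The Biot and fluid subproblems}

Let $D$ denote the symmetrized gradient, and let $\sigma_e(\eta)=2\mu_eD(\eta)+\lambda_e(\dv\eta)I$. The displacement and the pore pressure $p$ satisfy
\begin{equation}\label{biot}
\rho_b\partial_{tt}\eta-\dv\sigma_e(\eta)+\alpha\nabla p=0,\qquad
c_0\partial_tp+\alpha\dv\xi=\kappa\Delta p\qquad\text{in }\Omega_b .
\end{equation}
Here $\rho_b,\mu_e,c_0,\kappa>0$ and $\lambda_e,\alpha\ge0$. The shear wave speed is $c_s=\sqrt{\mu_e/\rho_b}$. The fluid velocity $u$ and pressure $\pi$ satisfy, with $\nu>0$,
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u=\dv\sigma_f,\qquad \dv u=0,\qquad \sigma_f=2\nu D(u)-\pi I\qquad\text{in }\Omega_f(t).
\end{equation}

\subsection{The coupling conditions}

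Let $m=u_\Gamma\cdot N-\zeta$ be the flux into the pores per unit reference area, and let $m^-=\max(-m,0)$.

\medskip\noindent\underline{\textbf{I. Kinematic coupling condition.}} Mass is conserved across the interface:
\begin{equation}\label{kin}
-\kappa\partial_zp=m\qquad\text{on }\Gamma.
\end{equation}

\noindent\underline{\textbf{II. Dynamic coupling conditions.}} The tractions on the two sides are
\begin{equation}\label{dyn}
(\sigma_f)_\Gamma N=-pN-G,\qquad (\sigma_e(\eta)-\alpha pI)e_d\cdot e_d=-p-g\qquad\text{on }\Gamma,
\end{equation}
where, for a friction coefficient $b>0$,
\begin{equation}\label{law}
G=b(u_\Gamma-\zeta e_d)+m^-u_\Gamma+\varsigma u_\Gamma+R,\qquad g=b(u_\Gamma\cdot e_d-\zeta)+r .
\end{equation}

The basic law is $\varsigma=0$, $R=0$, $r=0$. The tangential part of the friction $b(u_\Gamma-\zeta e_d)$ is the Beavers-Joseph-Saffman force, measured per unit reference area. Its normal part is a fluid entry resistance, as in \cite{Showalter}. The term $m^-u_\Gamma$ says that fluid leaving the pores brings no momentum with it. It is an open boundary term of the type used in \cite{BF,BM}, and it takes the place of the dynamic pressure in \cite{KCM25}. The other terms satisfy the following assumptions.
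\begin{itemize}
\item[\textbf{(A1)}] $\varsigma=b_1(|\nabla\omega|-s_1)_+$ with $b_1,s_1\ge0$, and $b_1>0$ if $d=3$.
\item[\textbf{(A2)}] $R$ and $r$ are bounded Lipschitz functions of $(\nabla\omega,\zeta,u_\Gamma)$. For some $\theta\in[0,1)$,
\[
|r(s,\zeta,u)-r(\tilde s,\tilde\zeta,u)|\le\theta b|\zeta-\tilde\zeta|+L_0|s-\tilde s|,\qquad
L_0\le c_*(1-\theta)\min\{bc_s,\mu_e\},
\]
where $c_*>0$ depends only on $d$ and is fixed in Proposition \ref{absorb}.
\end{itemize}
In two dimensions the basic law is thus admissible for all values of the parameters. In three dimensions we add a drag on the fluid, which may be arbitrarily weak and acts only above an arbitrarily large slope.

The terms $R$ and $r$ allow us to include the conditions
\begin{equation}\label{std}
\begin{gathered}
(\sigma_fn)_{\rm tan}=-\beta(u-\zeta e_d)_{\rm tan},\qquad
-\sigma_fn\cdot n+\tfrac12|u|^2=p+\gamma(u-\zeta e_d)\cdot n,\\
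(\sigma_e(\eta)-\alpha pI)e_d\cdot e_d=\sigma_fN\cdot e_d,\qquad n=N/|N|.
\end{gathered}
\end{equation}
These are the conditions of \cite{KCM25} for a transversal interface, with an entry resistance $\gamma$ added. The following is proved in the Appendix.

\begin{proposition}\label{classical}
Let $\beta\ge0$ and $\gamma,s_*,U_*>0$. Suppose that $U_*$ is small enough, or that $\mu_e$ is large enough, depending on the other parameters. Then there are $b,R,r$ satisfying (A2) for which \eqref{dyn} is equivalent to \eqref{std} wherever $|\nabla\omega|\le s_*$ and $|u_\Gamma|,|\zeta|\le U_*$.
\end{proposition}

\subsection{The boundary and initial conditions}

We impose $\eta=0$ and $p=0$ at $z=1$. Let $V_p$ be the space of $q\in H^1(\Omega_b)$ that vanish at $z=1$. Let $V$ be the space of $\psi\in(V_p)^d$ whose trace on $\Gamma$ is parallel to $e_d$. The initial data are
\begin{equation}\label{data}
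\eta_0\in V,\qquad \xi_0\in L^2(\Omega_b)^d,\qquad p_0\in L^2(\Omega_b),\qquad u_0\in L^2(\Omega_f(0))^d,
\end{equation}
and $u_0$ is extended by zero. The initial interface is only of class $H^{1/2}$. As usual, the equations see only the action of $u_0$ on divergence-free fields.

\subsection{A discussion of past work}

For Biot-fluid systems with a fixed interface, weak and strong solutions are studied in \cite{Showalter,AGW,BHR}, among other works. With a moving interface and a thick structure, weak solutions have been obtained by adding a mechanism that controls the geometry. One is a thin elastic layer with mass \cite{MC14}. Another is a second-gradient energy with viscoelasticity \cite{BKS,CKS}. In FPSI the displacement has been mollified, either together with a plate \cite{KCM24,BCM} or without one \cite{KCM25}. Weak-classical consistency was proved in \cite{KCM24} for a poroviscoelastic medium with a plate. For direct contact FSI there is a theory of strong solutions, local in time \cite{CS,KT} or for small data \cite{IKLT,Coutand}. The work \cite{IKLT} uses dissipation at the interface.

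Several of our tools are borrowed. Bounding tangential derivatives by the boundary velocity and traction, through a splitting of space-time frequencies, goes back to Lasiecka and Triggiani \cite{LT} and, for elasticity, to Horn \cite{Horn}. Proposition \ref{hidden} is a version of their estimate, and we prove it in the form we need. Hidden trace regularity was used for strong FSI solutions in \cite{KT}. Regularity beyond the energy was used for weak solutions with thin shells in \cite{MS}. Section \ref{fluid} uses the slicing and Sobolev techniques for functions of bounded deformation \cite{Strauss,Temam,ACD}. Our use of convergence in measure in time follows an idea of Rossi and Savar\'e \cite{RS}. Section \ref{ws} is a relative energy argument, as in \cite{FJN,KCM24}.

\section{Definition of the weak formulation}\label{weak}

\subsection{Weak formulation on the physical domain}

Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields on $\Omega$. For $\omega\in H^1(\Gamma)$, let $V_f(\omega)$ consist of those $u\in L^2(\Omega)^d$ that vanish outside $\Omega^\omega$ and have the following property. There are a symmetric, trace-free $D(u)\in L^2(\Omega)^{d\times d}$ vanishing outside $\Omega^\omega$, and a function $u_\Gamma\in L^2(\Gamma)^d$, such that
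\begin{equation}\label{green}
\int_\Omega\big(u\cdot\dv\Phi+D(u):\Phi\big)=\int_\Gamma u_\Gamma\cdot\Phi_\Gamma N
\qquad\text{for all symmetric }\Phi\in C_c^1(\Omega)^{d\times d}.
\end{equation}
The graph of $\omega$ is a null set, so $u$ determines $D(u)$ and $u_\Gamma$. If $v\in\mathcal V$, then $\chi v\in V_f(\omega)$, with symmetric gradient $\chi D(v)$ and trace $v_\Gamma$. When $d=2$, the set $\Omega^\omega$ is open, $u\in H^1_{\rm loc}(\Omega^\omega)$, and $D(u)$ has its usual meaning.

We set $a(\eta,\psi)=\int_{\Omega_b}\sigma_e(\eta):\nabla\psi$, and define the energies and the interface dissipation by
\begin{gather*}
\E=\tfrac12\rho_b\|\xi\|^2+\tfrac12a(\eta,\eta),\qquad E=\tfrac12\|u\|^2+\E+\tfrac12c_0\|p\|^2,\\
\begin{aligned}
\mathcal D&=G\cdot u_\Gamma-g\zeta+\tfrac12m|u_\Gamma|^2\\
&=b|u_\Gamma-\zeta e_d|^2+(\varsigma+\tfrac12|m|)|u_\Gamma|^2+R\cdot u_\Gamma-r\zeta .
\end{aligned}
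\end{gather*}

\begin{definition}[Finite-energy weak solution]\label{def}
A triple $(u,\eta,p)$ is a finite-energy weak solution on $[0,T]$ if the following hold.
\begin{enumerate}
\item $\eta\in C([0,T];V)\cap C^1([0,T];L^2)$, $\eta(0)=\eta_0$, $\omega\in H^1(\Sigma_T)$, and $p\in L^\infty(0,T;L^2)\cap L^2(0,T;V_p)$.
\item $u\in L^\infty(0,T;L^2)$, $u(t)\in V_f(\omega(t))$ for a.e.\ $t$, $\|D(u)\|_T<\infty$, and $(1+\varsigma+|m|)|u_\Gamma|^2\in L^1(\Sigma_T)$.
\item For all $v\in\mathcal V$, $\psi\in V$ and smooth $q\in V_p$,
\begin{align}
\frac d{dt}\int_\Omega u\cdot v&=\int_\Omega\big(u\otimes u-2\nu D(u)\big):\nabla v-\int_\Gamma(mu_\Gamma+pN+G)\cdot v_\Gamma,\label{F}\\
\rho_b\frac d{dt}\int_{\Omega_b}\xi\cdot\psi&=-a(\eta,\psi)-\alpha\int_{\Omega_b}\nabla p\cdot\psi+\int_\Gamma\big((1-\alpha)p+g\big)\psi_d,\label{S}\\
c_0\frac d{dt}\int_{\Omega_b}pq&=\int_{\Omega_b}(\alpha\xi-\kappa\nabla p)\cdot\nabla q+\int_\Gamma\big(u_\Gamma\cdot N-(1-\alpha)\zeta\big)q,\label{P}
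\end{align}
in time-integrated form, with initial values $u_0,\xi_0,p_0$.
\item For a.e.\ $t$, with $E_0$ the energy of the data,
\begin{equation}\label{energy}
E(t)+2\nu\|D(u)\|_t^2+\kappa\|\nabla p\|_t^2+\int_{\Sigma_t}\mathcal D\le E_0 .
\end{equation}
\end{enumerate}
\end{definition}

For smooth solutions, \eqref{F}--\eqref{P} follow from \eqref{biot}--\eqref{dyn} by integration by parts and the transport theorem. Items 1 and 2 make every term integrable. Smooth time-dependent test functions are also admissible, by approximation with finite sums of products.

\subsection{Main results and proof strategy}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and assume (A1) and (A2). For all data \eqref{data} there is a triple $(u,\eta,p)$ on $[0,\infty)$ that is a finite-energy weak solution on every interval $[0,T]$. Moreover, $\|\omega\|_{H^1(\Sigma_T)}$ is bounded in terms of $E_0$, $T$ and the parameters of the model.
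\end{theorem}

In particular, the interface has finite area at almost every time. For $d=2$ it is then a $C^{0,1/2}$ curve, even if the initial interface is unbounded.

By a \emph{classical solution} on $[0,T]$ we mean a pointwise solution $(\bar u,\bar\pi,\bar\eta,\bar p)$ that is smooth up to the boundary. We also require that $\bar u$ and $\bar\pi-\pi_\infty(t)$, for some smooth $\pi_\infty$, lie in $L^2\cap L^\infty$ together with all their derivatives, uniformly in $t$.

\begin{theorem}\label{unique}
Assume (A1) and (A2). If a classical solution exists on $[0,T]$, then every finite-energy weak solution with the same initial data coincides with it on $[0,T]$.
\end{theorem}

To prove Theorem \ref{main} we truncate the horizontal frequencies of the Biot variables and use a Galerkin method for the fluid. The energy and Proposition \ref{hidden} bound the interfaces in $H^1(\Sigma_T)$. This bound gives compactness of the fluid velocities and their traces. That compactness in turn gives strong convergence of the interfaces, and we can then pass to the limit.

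\section{Hidden regularity of the interface}\label{solid}

In this section we study the linear problem
\begin{equation}\label{L}
\rho_b\frac d{dt}\int_{\Omega_b}\xi\cdot\psi+a(\eta,\psi)=\int_{\Omega_b}F\cdot\psi+\int_\Gamma(f-b\zeta)\psi_d,\qquad\psi\in V,
\end{equation}
with $F$ and $f$ square integrable in space and time. A \emph{solution} is a function $\eta\in C([0,T];V)\cap C^1([0,T];L^2)$ with $\zeta=\partial_t\omega\in L^2(\Sigma_T)$ that satisfies \eqref{L}. A subscript $k\in\mathbb Z^{d-1}$ denotes the $k$-th term of the Fourier series in $x$, and $\E_k$ is the energy of $\eta_k$. We put
\[
Q_k=\E_k(0)+\|F_k\|_T^2+\|f_k\|_T^2 .
\]

\begin{lemma}\label{linear}
Problem \eqref{L} has a solution that depends linearly and continuously on $(\eta_0,\xi_0,F,f)$. It satisfies
\begin{gather}
\E(t)=\E(0)+\int_0^t\!\!\int_{\Omega_b}F\cdot\xi+\int_{\Sigma_t}(f-b\zeta)\zeta,\label{Len}\\
b\|\zeta\|_T\le\|f\|_T+C\big(\E(0)^{1/2}+T^{1/2}\|F\|_T\big),\qquad
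\sup_{[0,T]}\E_k+\|\zeta_k\|_T^2\le C_TQ_k.\label{Lest}
\end{gather}
\end{lemma}

\begin{proof}
For $f=0$, the associated first-order operator on $V\times L^2$ is dissipative, and it is maximal by the Lax-Milgram lemma. Data in its domain and smooth $F$ therefore give \emph{regular} solutions, meaning $(\eta,\xi)\in C^1([0,T];V\times L^2)$. The same is true for $f\in C_c^\infty(\Sigma_T)$: adding $z(1-z)fe_d/(\lambda_e+2\mu_e)$ to $\eta$ reduces the problem to $f=0$.

For regular solutions, $\psi=\xi$ gives \eqref{Len}. Apply \eqref{Len} to the part of the solution driven by $f$ and, separately, to the remaining part. This gives the first estimate in \eqref{Lest}. The Fourier modes decouple, and \eqref{Len} for one mode gives the second. The general case follows by density.
\end{proof}

\begin{proposition}\label{hidden}
Let $\eta$ be any solution of \eqref{L}, and let $\phi=f-b\zeta$. For $k\ne0$,
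\[
|k|^2\|\omega_k\|_T^2\le C_d\left(\frac{\|\zeta_k\|_T^2}{c_s^2}+\frac{\|\phi_k\|_T^2}{\mu_e^2}+\frac{\|F_k\|_T^2}{\mu_e^2|k|}+\frac{\E_k(0)+\E_k(T)}{\mu_ec_s}\right),
\]
where $C_d$ depends only on $d$.
\end{proposition}

\begin{proof}
Korn's inequality on $\Omega_b$ gives $a(\psi,\psi)\ge2c\mu_e\|\psi\|_{H^1}^2$ on $V$, with $c=c(d)$. If $\psi$ has frequency $k$, then
\begin{equation}\label{mode}
|k|\|\psi\|\le\|\psi\|_{H^1},\qquad |k|\|\psi\|_{L^2(\Gamma)}^2\le2|k|\|\psi\|\|\partial_z\psi\|\le\|\psi\|_{H^1}^2 .
\end{equation}
Write $\hat\eta(\tau)=\int_0^Te^{-i\tau t}\eta_k\,dt$, and likewise for the other functions. Set $\tau_k=\sqrt c\,c_s|k|$ and $\E^*=\E_k(0)+\E_k(T)$.

\medskip\noindent\textbf{Low time frequencies.} Transform \eqref{L} and test with $\hat\eta$. With Hermitian products,
\[
a(\hat\eta,\hat\eta)-\rho_b\tau^2\|\hat\eta\|^2=(\hat F+B,\hat\eta)+(\hat\phi,\hat\omega),\qquad
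B=-\rho_b\big[e^{-i\tau t}(\xi_k+i\tau\eta_k)\big]_0^T .
\]
For $|\tau|\le\tau_k$ the left side is at least $c\mu_e\|\hat\eta\|_{H^1}^2$, and $\|B\|^2\le C_d\rho_b\E^*$. By \eqref{mode},
\[
|k|^2\|\hat\omega\|^2\le|k|\|\hat\eta\|_{H^1}^2\le C_d\mu_e^{-2}\big(\|\hat\phi\|^2+|k|^{-1}\|\hat F\|^2+|k|^{-1}\rho_b\E^*\big).
\]

\noindent\textbf{High time frequencies.} We have $i\tau\hat\omega=\hat\zeta-[e^{-i\tau t}\omega_k]_0^T$. Hence, by \eqref{mode},
\[
|k|^2\|\hat\omega\|^2\le C_d|k|^2\tau^{-2}\big(\|\hat\zeta\|^2+\E^*/(\mu_e|k|)\big).
\]
Integrate the first bound over $|\tau|\le\tau_k$ and the second over $|\tau|>\tau_k$, and use Plancherel's theorem.
\end{proof}

The next estimate will be applied to differences of solutions. It shows that the friction dominates the nonlinear part of the load.

\begin{proposition}\label{absorb}
There is $c_*=c_*(d)>0$ with the following property. Let $\theta$ and $L_0$ be as in (A2). Suppose that a solution of \eqref{L} satisfies, for some $t$ and some $\varkappa\ge0$,
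\[
\|f\|_t\le\theta b\|\zeta\|_t+L_0\|\nabla\omega\|_t+\varkappa .
\]
Then for every $k_0\ge1$,
\begin{multline*}
\int_{\Sigma_t}(f-b\zeta)\zeta\le\tfrac12\E(t)-c_1\big(\|\zeta\|_t^2+\|\nabla\omega\|_t^2\big)\\
+C\big(\varkappa^2+\E(0)+k_0^2\|\omega\|_t^2+k_0^{-1}\|F\|_t^2\big),
\end{multline*}
where $c_1,C>0$ do not depend on $t$, $k_0$ or the solution.
\end{proposition}

\begin{proof}
Let $Z=\|\zeta\|_t$ and $S=\|\nabla\omega\|_t$, and let $Y^2$ be the last bracket. Summing Proposition \ref{hidden} over $|k|>k_0$ gives
\[
S\le C_d\Big(\frac Z{c_s}+\frac{2bZ+L_0S}{\mu_e}+\sqrt{\frac{\E(t)}{\mu_ec_s}}\Big)+CY .
\]
For small $c_*$ the term $L_0S/\mu_e$ is absorbed on the left. Since $\min\{bc_s,\mu_e\}\le\sqrt{bc_s\mu_e}$, we obtain
\[
S^2\le C\big(Z^2+\E(t)+Y^2\big),\qquad L_0S\le C_dc_*(1-\theta)\big(bZ+\sqrt{b\E(t)}\big)+CY .
\]
After decreasing $c_*$, the integral in the statement is therefore at most
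\[
-(1-\theta)bZ^2+L_0SZ+\varkappa Z\le-\tfrac12(1-\theta)bZ^2+\tfrac14\E(t)+CY^2 .
\]
Now add a small multiple of the bound for $S^2$.
\end{proof}

Finally, the kinetic energy of the skeleton cannot concentrate within a few horizontal wavelengths of the interface.

\begin{lemma}\label{layer}
The solution from Lemma \ref{linear} satisfies, for all $k$ and all $\ell\in(0,1]$,
\[
\int_0^T\!\!\int_{\Gamma\times(0,\ell)}|\xi_k|^2\le C_T\,\ell\,e^{C|k|\ell}\,Q_k .
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is regular and real, and has only the frequencies $\pm k$. The equation then shows that $\eta$ is $H^2$ in $z$. Let $W(\nabla\eta)=\frac12\sigma_e(\eta):\nabla\eta$, and split $\nabla\eta=\nabla_x\eta+\partial_z\eta\otimes e_d$. Define
\[
H(z)=\int_{\Sigma_T}\Big(\tfrac12\rho_b|\xi|^2+W(\partial_z\eta\otimes e_d)-W(\nabla_x\eta)\Big)(t,x,z)\,dx\,dt .
\]
Multiplying the equation by $\partial_z\eta$ gives
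\[
\frac{dH}{dz}=\Big[\rho_b\int_\Gamma\xi\cdot\partial_z\eta\Big]_0^T-\int_{\Sigma_T}F\cdot\partial_z\eta .
\]
By \eqref{Lest}, $\sup|H|\le\|H\|_{W^{1,1}(0,1)}\le C_TQ_k$.

Let $y(z)^2=\int_{\Sigma_T}(|\xi|^2+|\partial_z\eta|^2)(t,x,z)$. Since $W(\partial_z\eta\otimes e_d)\ge\frac12\mu_e|\partial_z\eta|^2$,
\[
y(z)\le C_TQ_k^{1/2}+C|k|\|\eta(\cdot,\cdot,z)\|_T\le C_TQ_k^{1/2}+C|k|\|\omega\|_T+C|k|\int_0^zy .
\]
Proposition \ref{hidden} gives $|k|\|\omega\|_T\le C_TQ_k^{1/2}$. Gronwall's inequality in $z$ finishes the proof.
\end{proof}

\section{Fluid velocities below an $H^1$ interface}\label{fluid}

\subsection{Traces}

Let $\omega\in H^1(\Gamma)$, and let $M_i$ be the uncentered one-dimensional maximal operator in the direction $e_i$. For $L\ge1$ put
\[
\Gamma_L=\{x\in\Gamma: M_i(\partial_i\omega)(x)\le L\text{ for all }i<d\}.
\]
The Hardy-Littlewood inequality gives $|\Gamma\setminus\Gamma_L|\le CL^{-2}\|\nabla\omega\|^2$. We use the $d$ pairs
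\begin{equation}\label{pairs}
(e,\Gamma^e)=(e_d,\Gamma)\qquad\text{and}\qquad (e,\Gamma^e)=\big(e_d+e_i/(2L),\,\Gamma_L\big),\quad i<d .
\end{equation}
These vectors $e$ form a basis of $\R^d$. For a function $\varphi$ on $\Omega$, define
\[
A_\delta\varphi(x)=\frac1\delta\int_0^\delta\varphi\big((x,\omega(x))-se\big)\,ds .
\]

\begin{lemma}\label{trace}
For $u\in V_f(\omega)$, $\varphi\in L^2(\Omega)$, $\delta>0$ and each pair \eqref{pairs},
\begin{gather*}
\|A_\delta\varphi\|_{L^2(\Gamma^e)}^2\le2\delta^{-1}\|\varphi\|^2,\qquad
\|u_\Gamma\cdot e-A_\delta(u\cdot e)\|_{L^2(\Gamma^e)}^2\le C\delta\|D(u)\|^2,\\
\|u_\Gamma\cdot e\|_{L^2(\Gamma^e)}^2\le C\|u\|\|D(u)\|,
\end{gather*}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Write $e=e_d+\lambda e_i$, where $\lambda=0$ or $\lambda=1/(2L)$. Take $\omega$ absolutely continuous on almost every line parallel to $e_i$. The change of variables $y=x-\lambda ze_i$ preserves measure and turns $\partial_e$ into $\partial_z$. Let $Y(x)=x-\lambda\omega(x)e_i$. Its Jacobian is $1-\lambda\partial_i\omega=N\cdot e$.

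Take $\Phi$ in \eqref{green} to be a scalar function times $e\otimes e$, and apply the one-dimensional area formula to the right side. For almost every $y$, we find
\[
\partial_z(u\cdot e)(y,\cdot)=(D(u)e\cdot e)(y,\cdot)-\sum_{Y(x)=y}\operatorname{sgn}(N(x)\cdot e)\,(u_\Gamma(x)\cdot e)\,\delta_{\omega(x)}
\]
in the sense of distributions on $\R$.

For almost every $x\in\Gamma_L$ we have $|\omega(x+se_i)-\omega(x)|\le L|s|$ for all $s$. So, for either type of pair and $x\in\Gamma^e$, the line through $(x,\omega(x))$ with direction $e$ meets the graph only there, and its upper half lies above the graph. Consequently $Y$ is injective on $\Gamma^e$, with Jacobian at least $1/2$, and
\[
(u\cdot e)(Y(x),z)=u_\Gamma(x)\cdot e-\int_z^{\omega(x)}(D(u)e\cdot e)(Y(x),s)\,ds
\]
for almost all $x\in\Gamma^e$ and $z<\omega(x)$. The first two estimates follow from the Cauchy-Schwarz inequality. The third follows from them by optimizing in $\delta$.
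\end{proof}

\subsection{Compactness at a fixed time}

Let $\mathcal S_K$ be the set of triples $(\omega,\zeta,u)$ such that $\omega$ is smooth, $\zeta\in L^2(\Gamma)$, $u=\chi v$ for some $v\in\mathcal V$, and
\[
\mathcal A(\omega,\zeta,u):=\|\omega\|_{H^1}^2+\|\zeta\|^2+\|u\|^2+\|D(u)\|^2+\int_\Gamma(1+\varsigma+|m|)|u_\Gamma|^2\le K .
\]
We call a bounded family in $L^1$ \emph{uniformly integrable} if the integrals of the absolute values over sets of small measure are uniformly small.

\begin{lemma}\label{ui}
As $(\omega,\zeta,u)$ ranges over $\mathcal S_K$, the functions $|u|^2$ are uniformly integrable, and the fields $u$ form a precompact subset of $L^2_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Theta:[0,\infty)\to[0,\infty)$ be convex with $\Theta(0)=0$. We first show that
\begin{equation}\label{sob}
\|\Theta(c|u|)\|_{L^{d/(d-1)}}\le C\int_\Omega\big(\Theta(|u|)+\Theta'(|u|)|D(u)|\big)+C\int_\Gamma\Theta(|u_\Gamma|)|N|,
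\end{equation}
where $c,C>0$ depend only on $d$. Choose $2d-1$ unit vectors $e^j$, any $d$ of which are linearly independent. For a suitable $c$, every $y\in\R^d$ satisfies $|y\cdot e^j|\ge c|y|$ for at least $d$ indices $j$. The derivative of $\Theta(|u\cdot e^j|)$ in the direction $e^j$ is a measure. In $\Omega^\omega$ it involves only $D(u)e^j\cdot e^j$, so its mass is bounded by the right side of \eqref{sob}.

Let $\psi\ge0$ be a cutoff supported in a unit cube, and let $h_j$ be the variation of $\psi\Theta(|u\cdot e^j|)$ along lines parallel to $e^j$. Then
\[
\big(\psi\Theta(c|u|)\big)^{d/(d-1)}\le\sum_{|J|=d}\ \prod_{j\in J}h_j^{1/(d-1)}.
\]
The Loomis-Whitney inequality bounds the integral of each product by $C\prod_{j\in J}\|h_j\|_{L^1(\R^{d-1})}^{1/(d-1)}$. Summing over a partition of unity proves \eqref{sob}.

\medskip\noindent\textbf{The case $b_1>0$.} Here $|N|\le C(1+\varsigma)$. Taking $\Theta(y)=y^2$ bounds $u$ in $L^{2d/(d-1)}(\Omega)$.

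\medskip\noindent\textbf{The case $d=2$, $b_1=0$.} Take $\Theta(y)=(y-\Lambda)_+$. It suffices to show that the right side of \eqref{sob} tends to zero as $\Lambda\to\infty$, uniformly on $\mathcal S_K$. The volume integral is at most $CK/\Lambda$. The boundary integral is taken over $I=\{|u_\Gamma|>\Lambda\}$, and both $|I|$ and $\int_I|m|$ are at most $K/\Lambda^2$. By the definition of $m$,
\[
|N||u_\Gamma|\le2|u_\Gamma|+|m|+|\zeta|+|\partial_x\omega|\,|u_\Gamma\cdot e_2| .
\]
It remains to show that $\|u_\Gamma\cdot e_2\|_{L^2(I)}\to0$ uniformly.

The function $u_\Gamma\cdot e_2$ is within $C\sqrt{\delta K}$, in $L^2(\Gamma)$, of the vertical mean of $u\cdot e_2$ over the layer $\omega-2\delta<z<\omega-\delta$. Since $\|\omega\|_{C^{0,1/2}}\le C\sqrt K$, this layer is covered by discs contained in $\Omega^\omega$ whose number and radius depend only on $K$ and $\delta$. The Korn and Sobolev inequalities on these discs bound $u$ in $L^4$ of the layer. Hence
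\[
\|u_\Gamma\cdot e_2\|_{L^2(I)}\le C\sqrt{\delta K}+C(K,\delta)|I|^{1/4},
\]
and uniform integrability follows.

\medskip\noindent\textbf{Precompactness.} By \eqref{green}, the symmetric distributional gradient of $u$ on $\Omega$ is a measure that is locally bounded uniformly on $\mathcal S_K$. A bounded subset of $L^1_{\rm loc}$ with this property is precompact in $L^1_{\rm loc}$ \cite[Chapter II]{Temam}. Uniform integrability improves this to $L^2_{\rm loc}$.
\end{proof}

The momentum equation controls the time dependence of $u$ only against divergence-free fields. The next lemma shows that this suffices.

\begin{lemma}\label{ident}
Let $(\omega_j,\zeta_j,u_j)$ and $(\omega_j^*,\zeta_j^*,u_j^*)$ be sequences in $\mathcal S_K$. Suppose that $\omega_j$ and $\omega_j^*$ converge in $L^2(\Gamma)$ to the same $\omega$, and that $\int_\Omega(u_j-u_j^*)\cdot v\to0$ for all $v\in\mathcal V$. Then $u_j-u_j^*\to0$ in $L^2_{\rm loc}(\Omega)$.
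\end{lemma}

\begin{proof}
By Lemma \ref{ui} we may assume that $u_j\to u$ and $u_j^*\to u^*$ in $L^2_{\rm loc}$ and weakly in $L^2$. Both limits vanish outside $\Omega^\omega$. By de Rham's theorem, $u-u^*=\nabla P$ for some $P\in H^1_{\rm loc}(\Omega)$.

For almost every $x$, the function $P(x,\cdot)$ is continuous and equals a constant $P_\infty(x)$ on $[\omega(x),\infty)$. The means $\int_l^{l+1}P\,dz$ converge to $P_\infty$ almost everywhere as $l\to\infty$, and their gradients tend to zero in $L^2(\Gamma)$. So $P_\infty$ is constant, and we take it to be zero.

Let $P_M$ be the truncation of $P$ at height $M$. Then
\[
\int_\Omega u_j\cdot\nabla P_M=\int_\Gamma(u_{j,\Gamma}\cdot N_j)\,P_M(x,\omega_j(x))\,dx .
\]
The last factor is bounded and tends to zero in measure. The first is uniformly integrable, because for every $\Lambda>0$,
\[
|u_{j,\Gamma}\cdot N_j|\le\Lambda|N_j|+|\zeta_j|+\Lambda^{-2}|m_j||u_{j,\Gamma}|^2 .
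\]
Thus $\int u\cdot\nabla P_M=0$, and letting $M\to\infty$ gives $\int u\cdot\nabla P=0$. The same holds for $u^*$. Hence $\|u-u^*\|^2=0$.
\end{proof}

\section{The approximate problem}\label{approx}

Let $\Pi_n$ be the projection onto horizontal frequencies $|k|\le n$. Choose linearly independent $v_1,v_2,\ldots\in\mathcal V$ such that every $v\in\mathcal V$ is a $C^1$ limit of linear combinations supported in a common compact set. Let $\mathcal V_n$ be the span of $v_1,\ldots,v_n$.

We seek $\eta_n=\Pi_n\eta_n$, $p_n=\Pi_np_n$ and $\tilde u_n(t)\in\mathcal V_n$. We set $u_n=\chi_n\tilde u_n$, where $\chi_n$ is the indicator function of $\Omega^{\omega_n}$. The equations are as follows.
\begin{itemize}
\item Equation \eqref{F} holds for $v\in\mathcal V_n$, with $u_n+\tilde u_n/n$ under the time derivative.
\item Equation \eqref{P} holds with $\Pi_n(u_{n,\Gamma}\cdot N_n)$ in place of $u_\Gamma\cdot N$.
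\item The displacement $\eta_n$ is the solution from Lemma \ref{linear} with
\begin{equation}\label{fn}
F_n=-\alpha\nabla p_n,\qquad f_n=\Pi_n\big((1-\alpha)p_n+b\,u_{n,\Gamma}\cdot e_d+r_n\big),
\end{equation}
where $r_n=r(\nabla\omega_n,\zeta_n,u_{n,\Gamma})$.
\end{itemize}
The Biot data are $\Pi_n\eta_0,\Pi_n\xi_0,\Pi_np_0$. The initial velocity is defined by
\[
\int_\Omega(\chi_n(0)+1/n)\tilde u_n(0)\cdot v=\int_\Omega\chi_n(0)u_0\cdot v,\qquad v\in\mathcal V_n .
\]
Let $E_n$ be the energy of $(u_n,\eta_n,p_n)$ plus $\|\tilde u_n\|^2/(2n)$. Then $E_n(0)\le E_0$. We write $\mathcal A_n(t)=\mathcal A(\omega_n(t),\zeta_n(t),u_n(t))$.

\begin{proposition}\label{approxprop}
The approximate problem has a global solution. It satisfies \eqref{energy} with equality, with $E_n$ and $E_n(0)$ in place of $E$ and $E_0$. For every $T$,
\begin{equation}\label{bounds}
\sup_{[0,T]}E_n+\|\nabla p_n\|_T^2+\|f_n\|_T^2+\int_0^T\mathcal A_n\,dt\le C(T,E_0),
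\end{equation}
uniformly in $n$.
\end{proposition}

\begin{proof}
\textbf{Local existence.} Fix $n$ and let $T\le1$. Consider triples
\[
(\zeta,\xi,\tilde u)\in\Pi_nL^2(\Sigma_T)\times\Pi_nL^2((0,T)\times\Omega_b)^d\times C([0,T];\mathcal V_n)
\]
in the ball of radius $\varrho$ for the sum of the three norms. Given such a triple, put $\omega=\omega_n(0)+\int_0^t\zeta$ and compute $\chi,N,u_\Gamma,m,G,r$. Solve the linear parabolic equation for $p$. Then solve \eqref{L} with \eqref{fn}, obtaining $(\zeta^*,\xi^*)$. Finally, define $\tilde u^*$ by the time-integrated fluid equation, with the right side evaluated at the given triple and at $p$. The mass matrix is uniformly invertible because its weight is at least $1/n$.

The pressure depends Lipschitz continuously on the triple, in the norm of $L^\infty(0,T;L^2)\cap L^2(0,T;V_p)$. Its trace in $L^2(\Sigma_T)$ is at most $CT^{1/4}$ times this norm. The map $\zeta\mapsto\omega\in C([0,T];C^1(\Gamma))$ has Lipschitz constant $C_nT^{1/2}$. The right side of the fluid equation is Lipschitz in $(\zeta,p|_\Gamma)$. It is also locally Lipschitz in $(\omega,\tilde u)$, with a constant that is linear in the norms of $\zeta$ and $p|_\Gamma$.

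By \eqref{Lest} and (A2), the map $(\zeta,\xi,\tilde u)\mapsto(\zeta^*,\xi^*,\tilde u^*)$ thus has Lipschitz constant $\theta+C_{n,\varrho}T^{1/4}$. Since $r$ is bounded, its values have norm at most $C_n(1+E_n(0))+C_{n,\varrho}T^{1/4}$. For large $\varrho$ and small $T$ it is a contraction of the ball. The time $T$ depends only on $n$ and on a bound for the initial energy.

\medskip\noindent\textbf{Uniform estimates.} We omit the index $n$ on the unknowns. Testing the fluid equation with $\tilde u(t)$ gives
\[
\frac d{dt}\frac12\int_\Omega(\chi+1/n)|\tilde u|^2+2\nu\|D(u)\|^2=-\int_\Gamma\big(\tfrac12m|u_\Gamma|^2+p\,u_\Gamma\cdot N+G\cdot u_\Gamma\big).
\]
Add \eqref{Len} and the pressure equation tested with $p$. The projections drop out because $p=\Pi_np$ and $\zeta=\Pi_n\zeta$, and we obtain the energy equality. Next, by (A2) and Lemma \ref{trace},
\[
|R\cdot u_\Gamma-r\zeta|\le C\big(|u_\Gamma-\zeta e_d|+|u_\Gamma\cdot e_d|\big),\qquad \|u_\Gamma\cdot e_d\|^2\le C\|u\|\|D(u)\| .
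\]
Gronwall's inequality now bounds the energy and each nonnegative dissipation term. It follows that $u_\Gamma\cdot e_d$, $\zeta$, $u_\Gamma$ and $f$ are bounded in $L^2(\Sigma_T)$. Proposition \ref{hidden} then bounds $\nabla\omega$ in $L^2(\Sigma_T)$. This proves \eqref{bounds}, and the local solution continues for all time.
\end{proof}

\section{Passage to the limit as $n\to\infty$}\label{limit}

We fix $T$ and pass to subsequences without relabeling. A diagonal argument in $T$ gives the global solution at the end. Let $u,\eta,p$ be the weak limits provided by \eqref{bounds}.

\subsection{Compactness arguments}

\noindent\textbf{Compactness for the interface position and the pore pressure.} The functions $\omega_n$ are bounded in $L^\infty(0,T;H^{1/2})\cap H^1(0,T;L^2)$. Hence $\omega_n\to\omega$ in $C([0,T];L^2(\Gamma))$. The derivatives $\partial_tp_n$ are bounded in $L^2(0,T;H^{-1}(\Omega_b))$. By the Aubin-Lions lemma and the trace inequality, $p_n\to p$ in $L^2((0,T)\times\Omega_b)$ and in $L^2(\Sigma_T)$.

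\medskip\noindent\textbf{Compactness for the fluid velocity and its trace.}

\begin{proposition}\label{ucomp}
Along a subsequence, $u_n\to u$ in $L^2(0,T;L^2_{\rm loc}(\Omega))$, and $u_{n,\Gamma}$ converges in measure on $\Sigma_T$ to a function $u_\Gamma\in L^2(\Sigma_T)$. The vertical components $u_{n,\Gamma}\cdot e_d$ converge in $L^2(\Sigma_T)$.
\end{proposition}

\begin{proof}
By \eqref{bounds}, for each $j$ the functions $t\mapsto\int(u_n+\tilde u_n/n)\cdot v_j$, $n\ge j$, are bounded in $W^{1,1}(0,T)$. Also $\|\tilde u_n/n\|\le Cn^{-1/2}$. By Helly's theorem and density, we may assume that $\int u_n(t)\cdot v$ converges for every $t$ and every $v\in\mathcal V$.

Fix $K,M,\varepsilon>0$, and let $I_{n,l}$ be the set of times at which
\[
\mathcal A_n(t)\le K,\qquad \mathcal A_l(t)\le K,\qquad \|u_n(t)-u_l(t)\|_{L^2(|z|<M)}>\varepsilon .
\]
By Lemma \ref{ident}, each $t$ lies outside $I_{n,l}$ once $n$ and $l$ are large. Thus $|I_{n,l}|\to0$ as $n,l\to\infty$. Since $|\{\mathcal A_n>K\}|\le C/K$ and $\|u_n(t)\|\le C$, the first assertion follows. These two bounds and Lemma \ref{ui} also show that $|u_n|^2$ is uniformly integrable on $(0,T)\times\Omega$.

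For the traces, fix $L\ge1$, and let $\Sigma^n$ be the set of $(t,x)$ such that $|\omega_n(t,x)|\le L$ and $x$ lies in the set $\Gamma_L$ of $\omega_n(t)$. Then $|\Sigma_T\setminus\Sigma^n|\le CL^{-2}$. Let $e$ be one of the vectors in \eqref{pairs}, and let $A^n_\delta$ be the average associated with $\omega_n$. For $\delta\le1$ and $\varphi\in C_c([0,T]\times\Omega)$, Lemma \ref{trace} gives
\[
\|u_{n,\Gamma}\cdot e-A_\delta^n\varphi\|_{L^2(\Sigma^n)}\le C\delta^{1/2}+C\delta^{-1/2}\|u_n\cdot e-\varphi\|_{L^2((0,T)\times\{|z|<L+1\})} .
\]
We make the right side small for large $n$ by choosing first $\delta$ and then $\varphi$. The functions $A^n_\delta\varphi$ converge in measure, because $\omega_n$ does. Since the vectors $e$ form a basis,
\[
\limsup_{n,l\to\infty}\big|\{|u_{n,\Gamma}-u_{l,\Gamma}|>\varepsilon\}\big|\le CL^{-2}.
\]
Letting $L\to\infty$ gives convergence in measure.

Finally, for a measurable $I\subset\Sigma_T$, Lemma \ref{trace} with $e=e_d$ gives
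\[
\int_I|u_{n,\Gamma}\cdot e_d|^2\le C\delta+\frac2\delta\int_I\int_{\omega_n-\delta}^{\omega_n}|u_n|^2 .
\]
So $|u_{n,\Gamma}\cdot e_d|^2$ is uniformly integrable, and the last assertion follows.
\end{proof}

\noindent\textbf{Compactness for the interface slope and velocity.}

\begin{proposition}\label{strong}
Along a subsequence, $\omega_n\to\omega$ in $H^1(\Sigma_T)$, and $(\eta_n,\xi_n)(t)\to(\eta,\xi)(t)$ in $V\times L^2$ for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $r_n\rightharpoonup r_\infty$ in $L^2(\Sigma_T)$. The solution operator of Lemma \ref{linear} is weakly continuous. Hence $\eta$ is the solution with
\[
F=-\alpha\nabla p,\qquad f=(1-\alpha)p+b\,u_\Gamma\cdot e_d+r_\infty .
\]
Primes denote differences: $\eta'=\eta_n-\eta$, $p'=p_n-p$, and so on, and $\E'$ is the energy of $\eta'$. We fix $t$, and $o(1)$ refers to $n\to\infty$.

\medskip\noindent\textbf{Step 1: The boundary load.} Let $r^*=r(\nabla\omega,\zeta,u_\Gamma)$. By weak convergence,
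\[
\|r_n-r_\infty\|_t^2=\|r_n-r^*\|_t^2-\|r_\infty-r^*\|_t^2+o(1).
\]
Together with (A2) and Proposition \ref{ucomp}, this gives
\[
\|f'\|_t\le\|r_n-r^*\|_t+o(1)\le\theta b\|\zeta'\|_t+L_0\|\nabla\omega'\|_t+o(1).
\]
By \eqref{Len} and Proposition \ref{absorb}, for each $k_0\ge1$,
\begin{equation}\label{diff}
\tfrac12\E'(t)+c_1\big(\|\zeta'\|_t^2+\|\nabla\omega'\|_t^2\big)\le\alpha\Big|\int_0^t\!\!\int_{\Omega_b}\nabla p'\cdot\xi'\Big|+\frac C{k_0}+o(1).
\end{equation}

\noindent\textbf{Step 2: The pore pressure away from the interface.} Let $1\le\Lambda\le k_0$, and define
\[
\ell_k=\Lambda/\max(|k|,k_0),\qquad \vartheta_k(z)=\min(1,z/\ell_k).
\]
We have $c_0\partial_tp'=\dv(\kappa\nabla p'-\alpha\xi')$ in $L^2(0,T;H^{-1})$, and $p'(0)=\Pi_np_0-p_0$. Test the $k$-th mode of this equation with $\vartheta_k^2p_k'$, which vanishes on $\partial\Omega_b$. Young's inequality gives
\[
\|\vartheta_k\nabla p_k'\|_t^2\le C\big(\|p_k'(0)\|^2+\|\xi_k'\|_t^2+\ell_k^{-2}\|p_k'\|_t^2\big).
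\]
Since $\sum_k\ell_k^{-2}\|p_k'\|_t^2\le\Lambda^{-2}(\|\nabla p'\|_t^2+k_0^2\|p'\|_t^2)$, we obtain
\[
\sum_k\|\vartheta_k\nabla p_k'\|_t^2\le C\int_0^t\E'+C\Lambda^{-2}+o(1).
\]

\noindent\textbf{Step 3: The layer next to the interface.} The function $1-\vartheta_k$ is supported in $\{z\le\ell_k\}$, where $|k|\ell_k\le\Lambda$ and $\ell_k\le\Lambda/k_0$. By Lemma \ref{layer} and \eqref{bounds},
\[
\sum_k\|(1-\vartheta_k)\xi_k'\|_t^2\le C_\Lambda/k_0 .
\]
Split each mode of $\nabla p'\cdot\xi'$ using $1=\vartheta_k+(1-\vartheta_k)$. Since $\|\nabla p'\|_t\le C$, this gives
\[
\Big|\int_0^t\!\!\int_{\Omega_b}\nabla p'\cdot\xi'\Big|\le C\int_0^t\E'+C\Lambda^{-2}+C_\Lambda k_0^{-1/2}+o(1),
\]
with $C$ independent of $\Lambda$ and $k_0$.

Insert this in \eqref{diff}. Let $n\to\infty$, then $k_0\to\infty$, and then $\Lambda\to\infty$. By Fatou's lemma, the bounded function $h(t)=\limsup_n\E'(t)$ satisfies $h(t)\le C\int_0^th$. Hence $h=0$. The same inequalities at $t=T$ now give $\|\zeta'\|_T+\|\nabla\omega'\|_T\to0$.
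\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $\omega_n,\nabla\omega_n,\zeta_n,u_{n,\Gamma}$ and $p_n$ converge almost everywhere on $\Sigma_T$. Since $N_n$ converges in $L^2$ and $u_{n,\Gamma}$ is bounded in $L^2$, the products $|N_n||u_{n,\Gamma}|$ are uniformly integrable. So are $m_n$ and $\varsigma_nu_{n,\Gamma}$. The same holds for $m_nu_{n,\Gamma}$, because
\[
|m_n||u_{n,\Gamma}|\le\Lambda|m_n|+\Lambda^{-1}|m_n||u_{n,\Gamma}|^2\qquad\text{for all }\Lambda>0 .
\]
By Vitali's theorem, $u_{n,\Gamma}\otimes N_n$, $m_nu_{n,\Gamma}$, $p_nN_n$ and $G_n$ converge in $L^1(\Sigma_T)$ to the corresponding expressions in the limit functions. Also $\Pi_ng_n\to g$ in $L^2(\Sigma_T)$. Smooth test functions evaluated at $z=\omega_n$ converge boundedly almost everywhere, and $\Pi_nq\to q$ uniformly for smooth $q$.

Passing to the limit in \eqref{green}, integrated against functions of time, shows that $u(t)\in V_f(\omega(t))$ for almost every $t$. Its trace is $u_\Gamma$, and $D(u)$ is the weak limit of $D(u_n)$. The convective term converges by Proposition \ref{ucomp}, the term $\tilde u_n/n$ vanishes, and $\chi_n(0)u_0\to u_0$ in $L^2$. This yields \eqref{S} and \eqref{P}, and it yields \eqref{F} first for each $v_j$ and then for all $v\in\mathcal V$.

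The time continuity of $\eta$ and $\xi$ comes from Lemma \ref{linear}. In the energy equality, $R_n\cdot u_{n,\Gamma}-r_n\zeta_n$ converges in $L^1(\Sigma_T)$. The other terms are lower semicontinuous for almost every $t$, by weak convergence or Fatou's lemma. This gives \eqref{energy} and the integrability required in Definition \ref{def}. The bound on $\omega$ follows from \eqref{bounds}. \qed

\section{Weak-classical uniqueness}\label{ws}

We now prove Theorem \ref{unique}. Bars denote quantities of the classical solution on its own interface, and primes denote differences, such as $\eta'=\eta-\bar\eta$.

\subsection{The relative energy inequality}

The flux of $\bar u$ through a deep horizontal section does not depend on the depth, so it vanishes because $\bar u\in L^2$. We can therefore extend $\bar u$ to a smooth divergence-free field on $[0,T]\times\Omega$ that vanishes for large $z$. To do so, extend the horizontal components and integrate the divergence condition in $z$. For large $z$ this gives a field $h(t,x)e_d$ with $h$ of mean zero. Replace it there by $(-\partial_z\psi\,\nabla_x\Delta_x^{-1}h,\ \psi h)$, where $\psi(z)$ is a cutoff. We extend $\bar\pi-\pi_\infty$ in the same smooth way.

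The residual $\mathcal R=\partial_t\bar u+(\bar u\cdot\nabla)\bar u-\dv\bar\sigma_f$ is bounded and Lipschitz, and it vanishes for $z\le\bar\omega$. Hence $\|\chi\mathcal R\|\le C\|\omega'\|$.

The field $\bar u$ is admissible in \eqref{F}. Indeed, we can cut it off at large depth and correct the divergence, since its flux is zero. Likewise, \eqref{green} holds for $\Phi=\bar\sigma_f$ and $\Phi=|\bar u|^2I$, by using cutoffs in $z$ whose derivatives tend to zero in $L^2$.

Let $\hat u$ and $\hat\sigma$ be the values of $\bar u$ and $\bar\sigma_f$ at $z=\omega$. Set
\[
w=u-\chi\bar u\in V_f(\omega),\qquad w_\Gamma=u_\Gamma-\hat u,\qquad E'=\tfrac12\|w\|^2+\E'+\tfrac12c_0\|p'\|^2 .
\]
Use \eqref{F} with $v=\bar u$, the transport theorem for $\int\chi|\bar u|^2$, and \eqref{green}. This gives
\begin{multline*}
\frac d{dt}\int_\Omega\big(\tfrac12\chi|\bar u|^2-u\cdot\bar u\big)=\int_\Omega\Big(2\nu\big(D(u)+D(w)\big):D(\bar u)-w\otimes w:\nabla\bar u-\mathcal R\cdot w\Big)\\
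+\int_\Gamma\Big((mu_\Gamma+pN+G)\cdot\hat u-\tfrac12m|\hat u|^2-w_\Gamma\cdot\hat\sigma N\Big).
\end{multline*}
Next, test \eqref{S} and \eqref{P} with $\bar\xi$ and $\bar p$, and multiply the classical Biot equations by $\xi$ and $p$. This gives
\begin{multline*}
\frac d{dt}\Big(a(\eta,\bar\eta)+\int_{\Omega_b}(\rho_b\xi\cdot\bar\xi+c_0p\bar p)\Big)+2\kappa\int_{\Omega_b}\nabla p\cdot\nabla\bar p\\
=\int_\Gamma\big(g\bar\zeta+\bar g\zeta+\bar p\,u_\Gamma\cdot N+p\,\bar u_\Gamma\cdot\bar N\big).
\end{multline*}
Here $a(\eta,\bar\eta)$ is differentiated after moving all space derivatives onto $\bar\eta$. The same identity holds with the classical solution in place of the weak one. Combining these identities with \eqref{energy}, we obtain for almost every $t$
\begin{equation}\label{rel}
E'(t)+2\nu\|D(w)\|_t^2+\kappa\|\nabla p'\|_t^2\le C\int_0^tE'+\int_{\Sigma_t}(g'\zeta'+\mathcal B),
\end{equation}
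where
\[
\mathcal B=-\tfrac12m|w_\Gamma|^2-w_\Gamma\cdot\big(G+\hat\sigma N+\bar pN\big)+p'\big(\hat u\cdot N-\bar u_\Gamma\cdot\bar N\big).
\]

\subsection{Estimates of the interface terms}

Put $y=|\omega'|+|\nabla\omega'|$ and $w_d=w_\Gamma\cdot e_d$. By \eqref{law},
\[
\mathcal B\le-\mathcal D_w-w_\Gamma\cdot\Xi+C|p'|y,
\]
where
\[
\mathcal D_w=(b+\varsigma+\tfrac12|m|)|w_\Gamma|^2,\qquad
\Xi=b(\hat u-\zeta e_d)+(\varsigma+m^-)\hat u+R+\hat\sigma N+\bar pN .
\]
Let $L\ge1+2\|\nabla\bar\omega\|_\infty$, and let $\Gamma_L$ be the set associated with $\omega(t)$. Outside $\Gamma_L$ we have $M_i(\partial_i\omega')>L/2$ for some $i$. Therefore
\begin{equation}\label{bad}
|\Gamma\setminus\Gamma_L|\le CL^{-2}\|\nabla\omega'\|^2 .
\end{equation}
We abbreviate
\[
X=\|\zeta'\|_t^2+\|\nabla\omega'\|_t^2,\qquad J=\int_{\Sigma_t}\big(1_{\Gamma_L}|w_\Gamma|^2+w_d^2+|p'|^2+|\omega'|^2\big).
\]
By Lemma \ref{trace} and the trace inequality on $\Omega_b$, for every $\delta>0$,
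\begin{equation}\label{J}
J\le\delta\big(\|D(w)\|_t^2+\|\nabla p'\|_t^2\big)+C_{\delta,L}\int_0^tE' .
\end{equation}

\noindent\textbf{Term 1: The set $\Gamma_L$.} By \eqref{dyn}, the expression $\Xi$ vanishes for the classical solution. Subtracting gives $|\Xi|\le C(y+|\zeta'|+|N||w_\Gamma|)$. On $\Gamma_L$ we have $|N|\le CL$, so
\[
|w_\Gamma\cdot\Xi|\le\varepsilon(y^2+|\zeta'|^2)+C_{\varepsilon,L}|w_\Gamma|^2 .
\]

\noindent\textbf{Term 2: The complement of $\Gamma_L$.} Here we use $|w_\Gamma\cdot\Xi|\le C(|N|+|m|)|w_\Gamma|+b|\zeta'||w_d|$. We claim that
\begin{equation}\label{claim}
(|N|+|m|)|w_\Gamma|\le\varepsilon(\mathcal D_w+y^2)+C_\varepsilon\big(w_d^2+1+y+|\zeta'|\big),
\end{equation}
with $C_\varepsilon$ independent of $L$.

Note that $|N|\le C+y$ and $m=w_\Gamma\cdot N+O(|N|+|\zeta'|)$. Let $\Lambda\ge1$. If $|w_\Gamma|\le\Lambda$, the left side of \eqref{claim} is at most $C_\Lambda(1+y+|\zeta'|)$. If $|w_\Gamma|>\Lambda$, then $(1+\varsigma+|m|)|w_\Gamma|\le C\mathcal D_w/\Lambda$. When $b_1>0$ this proves \eqref{claim}, on taking $\Lambda$ large. When $d=2$ we use in addition
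\[
|N||w_\Gamma|\le2|w_\Gamma|+|m|+C(|N|+|\zeta'|)+|N||w_d|,
\]
and apply Young's inequality to the last term. This proves the claim.

By \eqref{bad}, the space-time integral of $1+y+|\zeta'|$ over the complement of $\Gamma_L$ is at most $CL^{-1}(X+J)$. Terms 1 and 2 together give, for small $\varepsilon$,
\[
\int_{\Sigma_t}\mathcal B\le(C\varepsilon+C_\varepsilon L^{-1})X+C_{\varepsilon,L}J .
\]

\noindent\textbf{Term 3: The load on the skeleton.} The difference $\eta'$ solves \eqref{L} with zero initial data and with
\[
F=-\alpha\nabla p',\qquad f=(1-\alpha)p'+b(u_\Gamma-\bar u_\Gamma)\cdot e_d+r' .
\]
By (A2), $|r'|\le\theta b|\zeta'|+L_0|\nabla\omega'|+C\min(|w_\Gamma|,1)+C|\omega'|$. In view of \eqref{bad}, Proposition \ref{absorb} applies with $\varkappa^2\le C(J+L^{-2}X)$. Since $g'=f-b\zeta'-(1-\alpha)p'$, we get
\[
\int_{\Sigma_t}g'\zeta'\le\tfrac12\E'(t)-\big(\tfrac12c_1-CL^{-2}\big)X+Ck_0^2J+Ck_0^{-1}\|\nabla p'\|_t^2 .
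\]

\noindent\textbf{Conclusion of proof.} Insert these bounds in \eqref{rel}. Choose $k_0$ so that $Ck_0^{-1}\le\kappa/2$. Then choose $\varepsilon$ small and $L$ large, so that the total coefficient of $X$ is negative. Finally apply \eqref{J} with $\delta$ small. We arrive at $E'(t)\le C\int_0^tE'$ for almost every $t$, so $E'=0$. This proves Theorem \ref{unique}. \qed

\section{Conclusions}\label{concl}

We have shown that a direct contact FPSI problem with undamped second-order elasticity has a theory of Leray type. Weak solutions exist globally for all finite-energy data, satisfy the energy inequality, and agree with classical solutions. The interface needs neither mass nor stiffness. Permeability and friction keep the load on the skeleton square integrable, and the elastodynamics then supplies the missing half derivative.

The restrictions on the model enter at specific points. Transversal motion keeps the interface a graph and makes the pressure load linear. Infinite depth rules out collision with a wall. The entry resistance gives the $L^2$ bound on the interface velocity. In three dimensions, the drag $\varsigma$ is needed only in Lemma \ref{ui} and in \eqref{claim}. Our arguments do not cover tangential motion of the interface, the Biot equations on the deformed domain, or an impermeable no-slip interface.

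\section{Appendix}

\begin{proof}[Proof of Proposition \ref{classical}]
Write $s=\nabla\omega$, $u_\Gamma=u=(u_x,u_d)$ and $w=u-\zeta e_d$. Conditions \eqref{std} are \eqref{dyn} with $G$ and $g$ replaced by
\begin{gather*}
G^0=\beta|N|w+(\gamma-\beta)\frac{w\cdot N}{|N|}N-\tfrac12|u|^2N,\\
g^0=G^0\cdot e_d=a_0(s)(u_d-\zeta)+(\beta-\gamma)\frac{s\cdot u_x}{|N|}-\tfrac12|u|^2,\qquad a_0(s)=\frac{\beta|s|^2+\gamma}{|N|}.
\end{gather*}
Let $b$ and $(1-\theta)b>0$ be the maximum and the minimum of $a_0$ on $\{|s|\le2s_*\}$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Psi=\psi(|s|/s_*)\psi(|u|/U_*)$, and let $\mathcal T$ be the truncation at height $2U_*$. Define
\begin{align*}
r&=\Psi\Big((a_0(s)-b)\,\mathcal T(u_d-\zeta)+(\beta-\gamma)\frac{s\cdot u_x}{|N|}-\tfrac12|u|^2\Big),\\
R&=\Psi\,\psi(|\zeta|/U_*)\big(G^0-bw-(m^-+\varsigma)u\big).
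\end{align*}
These functions are bounded and Lipschitz, and $(G,g)=(G^0,g^0)$ on the stated range. The Lipschitz constant of $r$ in $\zeta$ is at most $\theta b$. In $s$ it is at most $L_0=C(\beta,\gamma,s_*)(U_*+U_*^2)$. Neither $b$ nor $\theta$ depends on $U_*$ or $\mu_e$. Hence (A2) holds if $U_*$ is small or if $\mu_e$ is large.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACD} L. Ambrosio, A. Coscia, G. Dal Maso. Fine properties of functions with bounded deformation. \emph{Arch. Ration. Mech. Anal.} 139 (1997).
\bibitem{AGW} G. Avalos, E. Gurvich, J. T. Webster. Weak and strong solutions for a fluid-poroelastic-structure interaction via a semigroup approach. arXiv:2401.03897.
\bibitem{BKS} B. Bene\v{s}ov\'a, M. Kampschulte, S. Schwarzacher. A variational approach to hyperbolic evolutions and fluid-structure interactions. \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{BHR} T. Binz, M. Hieber, A. Roy. Strong well-posedness of a fluid--poro-viscoelastic interaction problem: an approach by spectral analysis. arXiv:2605.31322.
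\bibitem{BM} M. Braack, P. B. Mucha. Directional do-nothing condition for the Navier-Stokes equations. \emph{J. Comput. Math.} 32 (2014).
\bibitem{BCM} F. Brandt, S. \v{C}ani\'c, B. Muha. Three-dimensional Navier-Stokes-Biot coupling via a moving reticular plate interface: existence of weak solutions. arXiv:2508.14310.
\bibitem{BF} C.-H. Bruneau, P. Fabrie. New efficient boundary conditions for incompressible Navier-Stokes equations: a well-posedness result. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 30 (1996).
\bibitem{CKS} A. \v{C}e\v{s}\'ik, M. Kampschulte, S. Schwarzacher. Fluid-structure interactions with Navier- and full-slip boundary conditions. arXiv:2603.12030.
\bibitem{Coutand} D. Coutand. Global existence and convergence near equilibrium for the moving interface problem between Navier-Stokes and the linear wave equation. arXiv:2409.20468.
\bibitem{CS} D. Coutand, S. Shkoller. Motion of an elastic solid inside an incompressible viscous fluid. \emph{Arch. Ration. Mech. Anal.} 176 (2005).
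\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012).
\bibitem{Horn} M. A. Horn. Sharp trace regularity for the solutions of the equations of dynamic elasticity. \emph{J. Math. Systems Estim. Control} 8 (1998).
\bibitem{IKLT} M. Ignatova, I. Kukavica, I. Lasiecka, A. Tuffaha. On well-posedness and small data global existence for an interface damped free boundary fluid-structure model. \emph{Nonlinearity} 27 (2014).
\bibitem{KCM24} J. Kuan, S. \v{C}ani\'c, B. Muha. Fluid-poroviscoelastic structure interaction problem with nonlinear geometric coupling. \emph{J. Math. Pures Appl.} 188 (2024).
\bibitem{KCM25} J. Kuan, S. \v{C}ani\'c, B. Muha. A regularized interface method for fluid-poroelastic structure interaction problems with nonlinear geometric coupling. arXiv:2508.18065.
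\bibitem{KT} I. Kukavica, A. Tuffaha. Solutions to a fluid-structure interaction free boundary problem. \emph{Discrete Contin. Dyn. Syst.} 32 (2012).
\bibitem{LT} I. Lasiecka, R. Triggiani. Uniform stabilization of the wave equation with Dirichlet or Neumann feedback control without geometrical conditions. \emph{Appl. Math. Optim.} 25 (1992).
\bibitem{MC14} B. Muha, S. \v{C}ani\'c. Existence of a solution to a fluid-multi-layered-structure interaction problem. \emph{J. Differential Equations} 256 (2014).
\bibitem{MS} B. Muha, S. Schwarzacher. Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. arXiv:1906.01962.
\bibitem{RS} R. Rossi, G. Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 2 (2003).
\bibitem{Showalter} R. E. Showalter. Poroelastic filtration coupled to Stokes flow. In \emph{Control Theory of Partial Differential Equations}, Chapman \& Hall/CRC, 2005.
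\bibitem{Strauss} M. J. Strauss. Variations of Korn's and Sobolev's inequalities. \emph{Proc. Sympos. Pure Math.} 23 (1973).
\bibitem{Temam} R. Temam. \emph{Mathematical Problems in Plasticity}. Gauthier-Villars, 1985.
\end{thebibliography}
\end{document}
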